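# The speed of random walk on a Coxeter group is an effective conductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and White proved that the speed of continuous-time random walk on a Coxeter group is monotone in the rates of the generators, and strictly monotone for irreducible nonelementary hyperbolic groups. We give a short proof. The speed is half an effective conductance in a network on the positive roots, so its monotonicity is Rayleigh's law. Strictness follows from positivity of the speed and two linear identities among roots. The proof also shows that the speed is concave in the rates, answering a question of Lyons and White, and that hyperbolicity can be replaced by nonamenability. We also give a short proof of their majorization theorem for finite Coxeter groups.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. Write $e$ for the identity, $|x|$ for word length and $m(s,a)$ for the order of $sa$. The system is *irreducible* if its diagram, the graph on $S$ that joins $s$ and $a$ when $m(s,a)\ge3$, is connected.

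Given rates $r\in(0,\infty)^S$, let $Z_t$ be the walk that starts at $e$ and jumps from $x$ to $xs$ at rate $r_s$. Its law $p_t$ satisfies $p_t(x)=p_t(x^{-1})$. Its *speed* is
$$\sigma(r)=\lim_{t\to\infty}\frac{\mathbf E|Z_t|}{t}.$$
We write $r\le r'$ if $r_s\le r'_s$ for all $s$. Primes mark objects defined using $r'$.

### Previous results

Lyons and White [LW, Theorem 1.1] proved that $\sigma$ is nondecreasing in $r$. They also proved that it is strictly increasing if $(W,S)$ is irreducible and $W$ is nonelementary word hyperbolic.

Their proof of monotonicity composes reflection couplings, one for each extra clock ring. For strictness, they show that a positive fraction of these couplings never coalesce. That step uses:

- the parallel wall theorem of Brink and Howlett;
- Speyer's theorem that powers of Coxeter elements are reduced;
- Kaimanovich's theorem on convergence to the Gromov boundary;
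- minimality of the boundary action.

When the Cayley graph is a tree, they give a second proof by differentiating a formula of Sawyer and Steger. I know of no other proof of the general theorem. They ask whether $\sigma$ is concave [LW, §2.4].

### What is new

**Theorem 1.** *Let $(W,S)$ be a Coxeter system with $S$ finite.*

*(a) The speed $\sigma(r)$ is half the effective conductance from $\partial$ to infinity in the network $\mathcal N_r$ defined in Section 2.*

*(b) The function $\sigma$ is nondecreasing and concave.*

*(c) If $(W,S)$ is irreducible and $W$ is nonamenable, then $\sigma(r)<\sigma(r')$ whenever $r\le r'$ and $r\ne r'$.*

A nonelementary hyperbolic group contains a free group of rank two [GH, Chapter 8], so it is nonamenable. Thus Theorem 1 contains the full theorem of Lyons and White. Part (a), concavity, and the non-hyperbolic cases of (c) are new.

The proof occupies Sections 2–4. It uses no coupling, no boundary theory and none of the four results listed above. Its inputs are elementary Markov chain theory, three textbook facts about roots, and Kesten's criterion for amenability, which is needed only to see that $\sigma>0$.

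Section 5 gives an independent short proof of the companion result for finite groups.

**Theorem 2** ([LW, Theorem 1.2]). *Let $W$ be finite, $r\le r'$ and $t>0$. Then $p_t$ majorizes $p'_t$: for each $k$, the sum of the $k$ largest values of $p_t$ is at least the corresponding sum for $p'_t$. If $r\ne r'$, the inequality for $k=1$ is strict.*

### Related ideas

Word length on $W$ is the squared norm of a Hilbert space cocycle [BJS]. The mean squared norm of a cocycle along a symmetric random walk grows at a rate equal to the energy of its harmonic part [EO, Lemma 2.2]. Formula (3) below is a concrete continuous-time instance of this principle, which suggested it. We prove the formula directly and use neither result. The electrical arguments are classical; see [LP, Chapter 2].

## 2. The root network

The group $W$ acts linearly on the real vector space with basis $(\alpha_s)_{s\in S}$ by
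$$s\alpha_a=\alpha_a+2\cos\bigl(\pi/m(s,a)\bigr)\,\alpha_s,$$
where $\pi/\infty=0$. The vectors $x\alpha_s$, for $x\in W$ and $s\in S$, are the *roots*. We use the following facts [H, §§5.3–5.6].

- **(R1)** Each root is either *positive* (all coordinates $\ge0$) or *negative* (all coordinates $\le0$). Write $\operatorname{sgn}\beta=\pm1$ accordingly, and $\Phi^+$ for the set of positive roots.
- **(R2)** $|xs|-|x|=\operatorname{sgn}(x\alpha_s)$.
- **(R3)** The generator $s$ sends $\alpha_s$ to $-\alpha_s$ and permutes the other positive roots.

The network $\mathcal N_r$ has vertex set $\Phi^+\cup\{\partial\}$, where $\partial$ is an extra vertex. Each $s\in S$ contributes

- an edge of conductance $r_s$ for each unordered pair $\{\beta,s\beta\}$ of distinct positive roots, and
- an edge of conductance $2r_s$ between $\alpha_s$ and $\partial$.

The walk on a network crosses each edge at a rate equal to its conductance. Let $q(\beta)$ be the probability that the walk on $\mathcal N_r$ started at $\beta$ never hits $\partial$.

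For finitely supported functions on the vertices, put
$$\mathcal E_r(f,g)=\sum_{\text{edges }uv}c_{uv}\,\bigl(f(u)-f(v)\bigr)\bigl(g(u)-g(v)\bigr),\qquad \mathcal E_r(f)=\mathcal E_r(f,f),$$
where $c_{uv}$ is the conductance of the edge. The *effective conductance* from $\partial$ to infinity is the infimum of $\mathcal E_r(f)$ over finitely supported $f$ with $f(\partial)=1$.

## 3. Monotonicity: proof of Theorem 1(a) and (b)

**Following one root.** Fix $\beta\in\Phi^+$ and write $Z_t^{-1}\beta=\varepsilon_tY_t$, with $\varepsilon_t=\pm1$ and $Y_t\in\Phi^+$. When $Z$ jumps by $s$, the root $Z^{-1}\beta$ is acted on by $s$. By (R3), there are two cases. If $Y=\alpha_s$, then $\varepsilon$ flips and $Y$ stays put. Otherwise $Y$ moves to $sY$ and $\varepsilon$ is unchanged.

Hence $Y$ is the walk on $\mathcal N_r\setminus\{\partial\}$. Given $Y$, the flips of $\varepsilon$ form a Poisson process whose mean on $[0,t]$ is
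$$A_t=\sum_{s\in S}r_s\int_0^t\mathbf 1\{Y_u=\alpha_s\}\,du .$$
A Poisson variable $N$ of mean $A$ satisfies $\mathbf E(-1)^N=e^{-2A}$. Therefore, as $t\to\infty$,
$$\mathbf E\operatorname{sgn}(Z_t^{-1}\beta)=\mathbf E\,e^{-2A_t}\ \longrightarrow\ \mathbf E\,e^{-2A_\infty}=q(\beta).\tag{1}$$
The last equality holds because the walk on $\mathcal N_r$, until it hits $\partial$, is $Y$ killed at rate $2r_s$ while at $\alpha_s$.

By the forward equation, (R2), and the fact that $Z_t$ and $Z_t^{-1}$ have the same law,
$$\frac{d}{dt}\mathbf E|Z_t|=\sum_s r_s\,\mathbf E\bigl[|Z_ts|-|Z_t|\bigr]=\sum_s r_s\,\mathbf E\operatorname{sgn}(Z_t^{-1}\alpha_s).$$
Together with (1), this gives
$$\sigma(r)=\sum_{s\in S}r_s\,q(\alpha_s).\tag{2}$$

**Dirichlet's principle.** The sum $\sum_s2r_sq(\alpha_s)$ is the usual escape-probability expression for effective conductance. We recall the proof.

For finite $K\subseteq\Phi^+$, let $f_K(v)$ be the probability that the walk on $\mathcal N_r$ started at $v$ hits $\partial$ before $\Phi^+\setminus K$. This function equals $1$ at $\partial$, is harmonic on $K$, and vanishes elsewhere. For $g$ supported in $K\cup\{\partial\}$, summation by parts gives
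$$\mathcal E_r(f_K,g)=g(\partial)\sum_s2r_s\bigl(1-f_K(\alpha_s)\bigr).$$
Let $K$ increase to $\Phi^+$. Then $f_K\to1-q$ pointwise, so taking $g=f_K$ and using (2) shows that $\mathcal E_r(f_K)\to2\sigma(r)$.

Now let $f$ be finitely supported with $f(\partial)=1$. For large $K$ we may take $g=f-f_K$, which gives $\mathcal E_r(f)=\mathcal E_r(f_K)+\mathcal E_r(f-f_K)\ge\mathcal E_r(f_K)$. Hence
$$2\sigma(r)=\inf\bigl\{\mathcal E_r(f): f\text{ finitely supported},\ f(\partial)=1\bigr\}.\tag{3}$$
This is (a).

For each $f$, the energy $\mathcal E_r(f)$ is a linear function of $r$ with nonnegative coefficients. An infimum of such functions is nondecreasing and concave. This is (b). $\square$

## 4. Strictness: proof of Theorem 1(c)

Let $r\le r'$. Use $f'_K$ as a test function in (3), and keep only the edges at $\partial$ in the difference $\mathcal E_{r'}-\mathcal E_r$:
$$2\sigma(r)\le\mathcal E_r(f'_K)\le\mathcal E_{r'}(f'_K)-\sum_s2(r'_s-r_s)\bigl(1-f'_K(\alpha_s)\bigr)^2 .$$
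Letting $K$ increase to $\Phi^+$ gives
$$\sigma(r')-\sigma(r)\ \ge\ \sum_{s\in S}(r'_s-r_s)\,q'(\alpha_s)^2.\tag{4}$$
It remains to show that, under the hypotheses of (c), $q(\alpha_s)>0$ for every $s$ and every choice of positive rates.

Call $s$ *transient* or *recurrent* according to the type of the walk $Y$ on the component of $\alpha_s$ in $\mathcal N_r\setminus\{\partial\}$. For any $\beta$ in that component, the description of the flips in Section 3 gives the following dichotomy.

- If $s$ is transient, then $Y$ spends finite time in the finite set $\{\alpha_a:a\in S\}$, so $A_\infty<\infty$ almost surely. Thus $q(\beta)>0$, and almost surely the sign of $Z_t^{-1}\beta$ is eventually constant.
- If $s$ is recurrent, then $A_\infty=\infty$ almost surely. Thus $q(\beta)=0$, and almost surely the sign of $Z_t^{-1}\beta$ changes infinitely often.

We show that every generator is transient.

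**Some generator is transient.** Kesten's theorem [K] says that an irreducible symmetric random walk on a nonamenable group has spectral radius less than $1$. In continuous time, this gives $\lambda>0$ with $p_t(x)\le e^{-\lambda t}$ for all $x$ and $t$. For small $\delta>0$, we then have
$$\mathbf P(|Z_t|\le\delta t)\le(|S|+1)^{\delta t}e^{-\lambda t}\to0 .$$
So $\sigma(r)>0$, and by (2) some generator is transient.

**Transience spreads along the diagram.** Let $a$ be transient and $m(s,a)\ge3$. Put $c=2\cos(\pi/m(s,a))\ge1$. From $s\alpha_a=\alpha_a+c\alpha_s$ and $a\alpha_s=\alpha_s+c\alpha_a$ we get
$$c\,\alpha_s=s\alpha_a-\alpha_a,\qquad c\,(a\alpha_s)=s\alpha_a+(c^2-1)\,\alpha_a.\tag{5}$$
The roots $\alpha_a$ and $s\alpha_a$ are adjacent in the network. So, almost surely, the signs of $Z_t^{-1}\alpha_a$ and $Z_t^{-1}s\alpha_a$ are both eventually constant. Apply $Z_t^{-1}$ to (5).

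- If the two limiting signs differ, the first identity shows that the sign of $Z_t^{-1}\alpha_s$ is eventually constant.
- If they agree, the second identity shows that the sign of $Z_t^{-1}a\alpha_s$ is eventually constant.

The roots $\alpha_s$ and $a\alpha_s$ are also adjacent, so both conclusions would have probability zero if $s$ were recurrent. Therefore $s$ is transient.

Since the diagram is connected, every generator is transient. With (4), this proves (c). $\square$

## 5. Majorization: proof of Theorem 2

For a root $\beta=x\alpha_s$, the reflection $\rho_\beta=xsx^{-1}$ depends only on $\beta$ [H, §5.7]. Call $F:W\to\mathbb R$ *decreasing* if
$$F(x)\ge F(x\rho_\beta)\quad\text{whenever }\beta\text{ and }x\beta\text{ are positive roots}.$$
This is monotonicity in the Bruhat order, but we use only the definition just given. Identify functions on $W$ with elements of the group algebra, so that $p_t=\exp\bigl(t\sum_sr_s(s-1)\bigr)$. Write $\langle F,G\rangle=\sum_xF(x)G(x)$.

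**Step 1: $p_t$ is decreasing.** This is an algebraic form of the reflection argument in [Wh] and [LW].

If $F$ is decreasing, then so is $(1+s)F$, which is the function $x\mapsto F(x)+F(sx)$. To see this, let $\beta$ and $x\beta$ be positive. If $sx\beta$ is positive, add the inequalities for $F$ at $x$ and at $sx$. Otherwise $x\beta=\alpha_s$ by (R3). Then $x\rho_\beta=sx$, and the required inequality is an equality.

The point mass $\delta_e$ is decreasing, because $x\rho_\beta=e$ forces $x\beta=-\beta$. With $R=\sum_sr_s$, every term of
$$p_t=e^{-2Rt}\sum_{n\ge0}\frac{t^n}{n!}\Bigl(\sum_sr_s(1+s)\Bigr)^n\delta_e$$
is therefore decreasing, and so is $p_t$. The term $n=0$ shows that $p_t(e)>p_t(s)$ for each $s\in S$.

**Step 2: $\langle F,p_t\rangle\ge\langle F,p'_t\rangle$ for decreasing $F$.** Differentiating $p_up'_{t-u}$ in $u$ gives Duhamel's formula, which is also used in [DO] for a different question of Lyons and White:
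$$p_t-p'_t=\sum_s(r'_s-r_s)\int_0^tp_u\,(1-s)\,p'_{t-u}\,du .$$
Since $p'_v(y)=p'_v(y^{-1})$,
$$\langle F,\,p_u(1-s)p'_v\rangle=\sum_{x,y}p_u(x)\,p'_v(y)\,\bigl[F(xy^{-1})-F(xsy^{-1})\bigr].$$
The bracket changes sign under $x\mapsto xs$, and also under $y\mapsto ys$. So the sum equals
$$\sum_{x,y:\ x\alpha_s,\,y\alpha_s\in\Phi^+}\bigl[p_u(x)-p_u(xs)\bigr]\,\bigl[p'_v(y)-p'_v(ys)\bigr]\,\bigl[F(xy^{-1})-F(xsy^{-1})\bigr].\tag{6}$$
The first two factors are nonnegative by Step 1. For the third, take $\beta=y\alpha_s$. Both $\beta$ and $xy^{-1}\beta=x\alpha_s$ are positive, and $xy^{-1}\rho_\beta=xsy^{-1}$. So the third factor is nonnegative too.

**Step 3: conclusion.** Let $\theta$ be the $k$th largest value of $p_t$, and let $B=\{x:p'_t(x)>\theta\}$. By Step 1, $\mathbf 1_B$ is decreasing. By Step 2,
$$k\theta+\sum_{x\in B}\bigl(p'_t(x)-\theta\bigr)\ \le\ k\theta+\sum_{x\in B}\bigl(p_t(x)-\theta\bigr)\ \le\ k\theta+\sum_{x\in W}\bigl(p_t(x)-\theta\bigr)_+ .$$
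The left side is at least the sum of the $k$ largest values of $p'_t$. The right side equals the sum of the $k$ largest values of $p_t$. This proves majorization.

If $r\ne r'$, take $F=\delta_e$. The term $x=y=e$ of (6) is positive, so $p_t(e)>p'_t(e)$. By Step 1 and (R2), $p'_t$ is nonincreasing along the prefixes of any reduced word, so $p'_t(e)=\max p'_t$. Hence the inequality for $k=1$ is strict. $\square$

## 6. Remarks

**Nonamenability is the exact condition.** An irreducible Coxeter group that is neither finite nor affine contains a nonabelian free group [dlH], so Theorem 1(c) applies to it. Finite and affine groups are virtually abelian, and their speed is identically zero. Speed is additive over irreducible factors. Hence, in any Coxeter system, $\sigma$ is strictly increasing in $r_s$ exactly when the factor containing $s$ is neither finite nor affine. Such a factor need not be hyperbolic: the free product of the affine group $\widetilde A_2$ with $\mathbb Z/2\mathbb Z$ contains $\mathbb Z^2$.

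**An example.** Let $W$ be the free product of $d\ge3$ copies of $\mathbb Z/2\mathbb Z$, with unit rates. Then $\mathcal N_r\setminus\{\partial\}$ consists of $d$ rooted trees in which every vertex has $d-1$ children. Each tree has conductance $d-2$ to infinity and is in series with an edge of conductance $2$. The total conductance is $d\cdot2(d-2)/d$, which gives the familiar value $\sigma=d-2$.

**The constant in (4).** In this example, symmetry, homogeneity and (2) give
$$\frac{\partial\sigma}{\partial r_s}=q(\alpha_s)=\frac{d-2}{d}.$$
Letting $d\to\infty$ shows that the right side of (4) cannot be multiplied by any constant larger than $1$.

Section 2.3 of [LW], in the version of 29 September 2022, states the bound $\partial\sigma/\partial r_s\ge2\eta^2$, where in our notation $\eta=\inf_\beta q(\beta)=\min_sq(\alpha_s)$. The example with $d\ge5$ shows that the factor $2$ there should be removed. This does not affect their Theorem 1.1, and (4) implies the corrected bound.
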